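# A short proof of the nonlocal-to-local limit for lane-changing traffic models

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chiarello and Keimer proved that the solutions of a two-lane nonlocal traffic model with exponential kernel converge in $C([0,T];L^1_{\rm loc})$ to the entropy solution of the local model. We derive their theorem from one stability estimate for a single lane, which shows directly that the nonlocal solutions form a Cauchy family. The proof needs no total variation bound, compactness theorem or smoothing of the data, and it never differentiates the source. It also removes both bounded-variation hypotheses and gives an error bound.

## 1. The theorem

Fix $T,M_1,M_2>0$ and let $Q=[0,M_1]\times[0,M_2]$. For $\eta\ge0$ and $v\in L^\infty(\mathbb R)$ put
$$K_\eta v(x)=\int_0^\infty e^{-z}\,v(x+\eta z)\,dz .$$
Thus $K_0=I$, and $K_\eta v(x)=\frac1\eta\int_x^\infty e^{(x-y)/\eta}v(y)\,dy$ for $\eta>0$. The model is
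$$\partial_t\rho_i+\partial_x\big(V_i(K_\eta\rho_i)\,\rho_i\big)=S_i(\rho,K_\eta\rho,x)\quad(i=1,2),\qquad \rho(0)=\bar\rho, \tag{1}$$
where
$$S_1(r,w,x)=-S_2(r,w,x)=\Big(\frac{r_2}{M_2}-\frac{r_1}{M_1}\Big)H(w,x).$$
The case $\eta=0$ is the local model. We assume:

- **(A1)** $V_1,V_2\in C^1(\mathbb R)$ are nonincreasing.
- **(A2)** $H:\mathbb R^2\times\mathbb R\to[0,\infty)$ is continuous. On $Q\times\mathbb R$ it is bounded, and Lipschitz in $w$ uniformly in $x$.
- **(A3)** $\bar\rho:\mathbb R\to Q$ is measurable.

Let $X=L^\infty((0,T)\times\mathbb R)\cap C([0,T];L^1_{\rm loc}(\mathbb R))$. Given a velocity $V$, write $f(v)=vV(v)$. We call $\rho\in X$ an **$\eta$-solution with source $s$** if, in distributions on $(0,T)\times\mathbb R$,
$$\begin{aligned}
\rho_t+\big(V(K_\eta\rho)\rho\big)_x&=s &&\text{when }\eta>0,\\
\alpha(\rho)_t+\beta(\rho)_x&\le\alpha'(\rho)\,s &&\text{when }\eta=0.
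\end{aligned}$$
The second line is required for all convex $\alpha\in C^2$, with $\beta'=\alpha'f'$.

A **solution of (1)** is a pair $\rho\in X^2$ with $\rho(0)=\bar\rho$ such that each $\rho_i$ is an $\eta$-solution with velocity $V_i$ and source $S_i(\rho,K_\eta\rho,x)$. For $\eta=0$ it is called an **entropy solution**. These are the notions used in [4]. (In the arXiv version of [4], the sign of the source in the entropy inequality is misprinted. We use the sign consistent with the equation.)

Let $|\cdot|$ denote the $\ell^1$ norm on $\mathbb R^2$, and define
$$m(h)=\int_{\mathbb R}\Big(|\bar\rho(x+h)-\bar\rho(x)|+\max_{w\in Q}|H(w,x+h)-H(w,x)|\Big)e^{-|x|}\,dx,$$
$$\mathcal E(\delta)=\int_{\mathbb R}m(\delta z)\,e^{-|z|/2}\,dz .$$
The function $m$ is bounded. It tends to $0$ as $h\to0$, by continuity of translations in $L^1_{\rm loc}$, continuity of $H$ and dominated convergence. Hence $\mathcal E(\delta)\to0$ as $\delta\to0$.

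**Theorem 1.** *Assume (A1)–(A3), and for each $0<\eta\le1/9$ let $\rho^\eta$ be a solution of (1). Then the local model has exactly one entropy solution $u$, and*
$$\rho^\eta\to u\quad\text{and}\quad K_\eta\rho^\eta\to u\qquad\text{in }C([0,T];L^1_{\rm loc}(\mathbb R;\mathbb R^2))\text{ as }\eta\to0 .$$
*More precisely, for each $R>0$ there is a constant $C$, independent of $\eta$, such that*
$$\sup_{0\le t\le T}\int_{-R}^R\big(|\rho^\eta-u|+|K_\eta\rho^\eta-u|\big)(t,x)\,dx\le C\,\mathcal E(\sqrt\eta). \tag{2}$$

For example, if $\bar\rho$ has finite total variation and $H$ is Lipschitz on $Q\times\mathbb R$, then $m(h)\le C|h|$ and the error is $O(\sqrt\eta)$.

As in [4], the theorem concerns given solutions of the nonlocal problem. Their construction for fixed $\eta$ is a separate matter, treated in [2]. We use nothing about them beyond the definition above.

## 2. Previous work and what is new

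**Previous results.** The convergence statement is the main theorem of Chiarello and Keimer [4] (Theorem 4.5 in the arXiv version). Besides (A1)–(A3), they assume that $V_i\in W^{2,\infty}$, that $H$ is locally Lipschitz, that $\bar\rho$ has finite total variation, and that $H(w,\cdot)$ is bounded in $BV(\mathbb R)$. So Theorem 1 contains their theorem.

Their proof extends the scalar theory of Bressan and Shen [3], Coclite, Coron, De Nitti, Keimer and Pflug [6], and Colombo, Crippa, Marconi and Spinolo [9]. It has five parts:

1. approximation by smooth solutions;
2. a uniform total variation bound for $w=K_\eta\rho$;
3. equicontinuity in time and a compactness theorem;
4. a separate proof that limits are entropy admissible;
5. an appeal to the uniqueness theory of the local system.

Part 2 is long because the source depends on $\rho=w-\eta w_x$, so differentiating it produces second derivatives of $w$.

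Aggarwal, Holden and Vaidya [1] later treated a multilane model with a different, $x$-independent source and more general kernels. They also prove a total variation bound, by source splitting. For a scalar equation without source, Coclite, De Nitti and Huang [7] avoid total variation bounds by compensated compactness, assuming that the flux is affine on no interval. Keimer and Pflug [11] obtain weak-$*$ convergence in the scalar case through viscosity solutions. These three papers do not cover (1).

**What is new.** We replace parts 1–5 by Proposition 3. It is a stability estimate for the densities themselves, uniform in $\eta$, in an $L^1$ distance blurred at scale $\sqrt\eta$. It has no remainder term and holds for arbitrary sources in $X$, so the coupling costs one application of Gronwall's lemma. To my knowledge this estimate is new. Relative to [4], the weaker hypotheses and the bound (2) are also new.

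The only outside tools are Gronwall's lemma and the chain rule, including its standard form (6) for linear transport. The maximum principle, and the existence and uniqueness of the entropy solution, are proved along the way. Like [4], we treat only the exponential kernel.

**Borrowed ideas.** The closed equation for $w$ comes from [6] and [4]. Inequality (8) is a local form of the computation behind the scalar total variation bound of [6], and a related contraction estimate is used in [7]. Doubling of variables is due to Kružkov [12], and its use at scale $\sqrt\eta$ to Kuznetsov [13]. Kuznetsov's method was applied to scalar nonlocal traffic models in [8] and [9]. Inequality (5) is the usual Kato inequality for nonlocal diffusion; compare [5].

## 3. Two inequalities for one lane

Write $K=K_\eta$ and set $\operatorname{sgn}0=0$. Since $K$ is an average of translations, it preserves order and constants and commutes with derivatives. For bounded $v$,
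$$\eta\,\partial_xKv=Kv-v. \tag{3}$$
In particular, $K(v-\eta v_x)=v$ if $v$ is also Lipschitz.

If a weight $\psi>0$ satisfies $\eta|\psi'|\le\psi/2$, then $\psi(x-\eta z)\le e^{z/2}\psi(x)$ for $z\ge0$. Therefore
$$\int\psi\,K|v|\,dx\le2\int\psi\,|v|\,dx. \tag{4}$$

Suppose $G$ is bounded, $|\theta|\le1$ and $\theta G=|G|$. Then $\theta(KG-G)\le K|G|-|G|$. For $\eta>0$, by (3), this says
$$\theta\,\partial_xKG\le\partial_xK|G|. \tag{5}$$

Finally, let $b$ be bounded and Lipschitz in $x$ uniformly in $t$, and let $z,r$ be locally bounded. The chain rule for linear transport states that
$$z_t+(bz)_x=r\quad\Longrightarrow\quad (z^+)_t+(bz^+)_x=\mathbf 1_{\{z>0\}}\,r. \tag{6}$$
Indeed, along the flow of $b$, whose Jacobian $J$ is positive, the equation reads $\frac{d}{dt}(Jz)=Jr$; see also [10]. Applying (6) to $\pm z$ gives $|z|_t+(b|z|)_x=\operatorname{sgn}(z)\,r$.

Now fix $M>0$ and a nonincreasing $V\in C^1(\mathbb R)$, and put
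$$g(v)=\int_0^v|\xi V'(\xi)|\,d\xi,\qquad q(a,b)=\operatorname{sgn}(a-b)\big(f(a)-f(b)\big).$$
Then $g$ is nondecreasing, and $F=f+g$ satisfies $F'=V$ on $[0,\infty)$.

**Lemma 2.** *Let $\eta\ge0$, and let $\rho$ be an $\eta$-solution with source $s\in X$ and $0\le\rho\le M$. Put $w=K\rho$ and $p=w-\rho$. Then, in distributions and for every $k\in\mathbb R$,*
$$|w-k|_t+q(w,k)_x\le\eta\,\partial_x^2K|g(w)-g(k)|+\operatorname{sgn}(w-k)\,Ks, \tag{7}$$
$$|p|_t+\big(V(w)|p|\big)_x\le\partial_xK\big(g'(w)|p|\big)+|Ks-s|. \tag{8}$$

*Proof.* If $\eta=0$, then (8) is trivial. In that case (7) follows from the entropy inequality with $\alpha(v)=\sqrt{(v-k)^2+1/n}$ as $n\to\infty$.

Let $\eta>0$. By (3) we have $p=\eta w_x$, so
$$V(w)\rho=f(w)-V(w)p=F(w)-\eta F(w)_x-g(w).$$
Hence $K(V(w)\rho)=F(w)-Kg(w)$. Applying $K$ to the equation for $\rho$ gives
$$w_t+f(w)_x+g(w)_x=\partial_xKg(w)+Ks. \tag{9}$$
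In particular, $w$ is Lipschitz in $(t,x)$ and (9) holds almost everywhere.

Multiply (9) by $\theta=\operatorname{sgn}(w-k)$ and use (5) with $G=g(w)-g(k)$. This gives
$$|w-k|_t+q(w,k)_x+|G|_x\le\partial_xK|G|+\theta\,Ks .$$
Since $K|G|-|G|=\eta\,\partial_xK|G|$, this is (7).

Next subtract the equation for $\rho$ from (9). Using (3) and $\eta\,g(w)_x=g'(w)p$, we get
$$p_t+\big(V(w)p\big)_x=(K-I)\big(g(w)_x\big)+Ks-s=\partial_xK\big(g'(w)p\big)+Ks-s .$$
Apply (6), and then (5) with $\theta=\operatorname{sgn}p$ and $G=g'(w)p$. This gives (8). ∎

Every term in (7) and (8) is a derivative of order at most two of a bounded function. By a cutoff, we may therefore test them with positive smooth weights in $x$ that decay exponentially together with their first two derivatives.

## 4. The stability estimate

Let $\omega(x)=1/\cosh x$, so that $|\omega'|\le\omega$ and $|\omega''|\le\omega$. Fix $0<\delta\le1/3$ and define
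$$\phi(x,y)=\frac1\delta\,\omega(x+y)\,\omega\Big(\frac{x-y}\delta\Big),\qquad\psi(x)=\int\phi(x,y)\,dy .$$
The function $\phi$ is symmetric, with $|\phi_x|\le(1+1/\delta)\phi$ and $|\phi_{xx}|\le(1+1/\delta)^2\phi$. Also $\psi'=\int(\phi_x+\phi_y)\,dy$. So for $0\le\eta\le\delta^2$,
$$|\phi_x+\phi_y|\le2\phi,\qquad\eta|\phi_x|\le\tfrac12\phi,\qquad\eta|\phi_{xx}|\le2\phi,\qquad|\psi'|\le2\psi. \tag{10}$$
In particular, (4) applies to the weights $\psi$ and $\phi(\cdot,y)$.

For $a,b\in L^\infty(\mathbb R)$ put
$$D(a,b)=\iint|a(x)-b(y)|\,\phi(x,y)\,dx\,dy,\qquad\|a\|=\int|a|\,\psi\,dx .$$
The quantity $D$ is symmetric. For $0\le\eta\le\delta^2$ it satisfies
$$D(K_\eta a,b)\le2D(a,b), \tag{11}$$
$$\|K_\eta a-a\|\le3D(a,b), \tag{12}$$
$$\int_{-R}^R|a-b|\,dx\le C_R\,D(a,b), \tag{13}$$
where $C_R$ depends only on $R$.

For (11), use $|K_\eta a-b(y)|\le K_\eta|a-b(y)|$ and apply (4) for each fixed $y$. For (12), the triangle inequality through $b(y)$ gives $\|K_\eta a-a\|\le D(K_\eta a,b)+D(a,b)$.

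For (13), cover $[-R,R]$ by disjoint intervals $I\subset[-R,R+1]$ of length $\delta$. Integrating
$$|a(x)-b(x)|\le|a(x)-b(y)|+|b(y)-a(z)|+|a(z)-b(x)|$$
over $I^3$ gives $\int_I|a-b|\le\frac3\delta\iint_{I^2}|a(x)-b(y)|$. On $I^2$ we have $\phi\ge\omega(2R+2)\,\omega(1)/\delta$. Summing over the intervals proves (13).

**Proposition 3.** *Let $0\le\eta,\varepsilon\le\delta^2$. Let $\rho$ be an $\eta$-solution with source $s\in X$, and let $\tilde\rho$ be an $\varepsilon$-solution with source $\tilde s\in X$. Suppose both have velocity $V$ and take values in $[0,M]$. Then, for $0\le t\le T$,*
$$D\big(\rho(t),\tilde\rho(t)\big)\le10\,e^{\Lambda t}\Big[D\big(\rho(0),\tilde\rho(0)\big)+\int_0^tD\big(s(\tau),\tilde s(\tau)\big)\,d\tau\Big],$$
*where $\Lambda=2\max_{[0,M]}|V|+10\max_{[0,M]}g'$.*

*Proof.* Let $B(t)$ denote the bracket. Put $w=K_\eta\rho$, $\tilde w=K_\varepsilon\tilde\rho$, $p=w-\rho$ and $\tilde p=\tilde w-\tilde\rho$. By the triangle inequality,
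$$D(\rho,\tilde\rho)\le\|p\|+D(w,\tilde w)+\|\tilde p\|. \tag{14}$$

*The outer terms.* Test (8) with $\psi$. By (10), (4) and (12),
$$\frac d{dt}\|p\|\le\Lambda\|p\|+3D(s,\tilde s),\qquad\|p(0)\|\le3D\big(\rho(0),\tilde\rho(0)\big).$$
Gronwall's lemma gives $\|p(t)\|\le3e^{\Lambda t}B(t)$. By symmetry, the same bound holds for $\tilde p$.

*The middle term.* Let $E(t,\tau)=D(w(t),\tilde w(\tau))$. Write (7) for $w(t,x)$ with $k=\tilde w(\tau,y)$, and for $\tilde w(\tau,y)$ with $k=w(t,x)$. Test both with $\phi(x,y)$ times a nonnegative test function of $(t,\tau)$, integrate over the remaining variables, and add.

Set $G=g(w(t,x))-g(\tilde w(\tau,y))$, and let $K_\eta$ act in $x$ and $K_\varepsilon$ in $y$. Since $q$ is symmetric, we obtain, in distributions on $(0,T)^2$,
$$\begin{aligned}
(\partial_t+\partial_\tau)E\le\iint\Big[\,&q(w,\tilde w)(\phi_x+\phi_y)+\eta\,\phi_{xx}K_\eta|G|+\varepsilon\,\phi_{yy}K_\varepsilon|G|\\
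&+\big|K_\eta s(t,x)-K_\varepsilon\tilde s(\tau,y)\big|\,\phi\,\Big]\,dx\,dy .
\end{aligned}$$
We bound the four terms, taking maxima over $[0,M]$.

- By (10), the first contributes at most $2\max|f'|\,E$, and $|f'|\le|V|+g'$.
- By (10) and (4), the second and third each contribute at most $4\max g'\,E$.
- By (11), used twice, the fourth contributes at most $4D(s(t),\tilde s(\tau))$.

Therefore
$$(\partial_t+\partial_\tau)E\le\Lambda E+4D\big(s(t),\tilde s(\tau)\big).$$
Both $E$ and the right-hand side are continuous on $[0,T]^2$. So we may integrate along the diagonal $t=\tau$, by mollifying in $(t,\tau)$ and passing to the limit. By (11), $E(0,0)\le4D(\rho(0),\tilde\rho(0))$. Gronwall's lemma now gives $E(t,t)\le4e^{\Lambda t}B(t)$.

Inserting the three bounds in (14) completes the proof. ∎

## 5. Proof of Theorem 1

**Step 1: every solution of (1) with $0\le\eta\le1/9$ takes values in $Q$.** This is the known maximum principle [2, 4]. We include a proof for completeness.

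Let $\eta>0$, $b_i=V_i(K\rho_i)$ and $h=H(K\rho,x)\ge0$. Take either $z=-\rho$ or $z=\rho-(M_1,M_2)$. By (1) and (3), for $\{i,j\}=\{1,2\}$,
$$\partial_tz_i+\partial_x(b_iz_i)=h\Big(\frac{z_j}{M_j}-\frac{z_i}{M_i}\Big)+c_i\,(Kz_i-z_i).$$
Here $c_i=0$ in the first case and $c_i=M_i|V_i'(K\rho_i)|/\eta$ in the second. Apply (6) and sum over $i$. The exchange terms add up to
$$h\Big(\frac{z_2}{M_2}-\frac{z_1}{M_1}\Big)\big(\mathbf 1_{\{z_1>0\}}-\mathbf 1_{\{z_2>0\}}\big)\le0 .$$
Hence, with $c=\max_i\|c_i\|_\infty$,
$$\sum_i\big(\partial_tz_i^++\partial_x(b_iz_i^+)\big)\le c\sum_iKz_i^+ .$$
For $\eta=0$ the same inequality follows from the entropy inequalities, with $\alpha(\rho_i)$ approximating $z_i^+$. In that case $c=0$, and $b_i$ is a bounded difference quotient of $v\mapsto vV_i(v)$.

Test with $\omega$ and use (4). Since $z_i^+(0)=0$, Gronwall's lemma gives $z_i^+=0$.

**Step 2: the family is Cauchy.** Let $0<\eta\le1/9$, $0\le\varepsilon\le\eta$ and $\delta=\sqrt\eta$. Let $\rho^\eta$ and $\rho^\varepsilon$ be solutions of (1), with sources $s^\eta$ and $s^\varepsilon$. By Step 1 and (A2), these sources lie in $X^2$. Extend $D$ to pairs by summing over the components.

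By (A2), there is a constant $L$ such that, for $r,w,\tilde r,\tilde w\in Q$,
$$|S_i(r,w,x)-S_i(\tilde r,\tilde w,y)|\le L|r-\tilde r|+L|w-\tilde w|+\mu(x,y),$$
where $\mu(x,y)=\max_{w\in Q}|H(w,x)-H(w,y)|$. Using (11) twice, we get
$$D(s^\eta,s^\varepsilon)\le10L\,D(\rho^\eta,\rho^\varepsilon)+2\iint\mu\,\phi .$$
Apply Proposition 3 to each lane, add, and use Gronwall's lemma. With constants independent of $\eta$ and $\varepsilon$, this gives
$$\sup_{0\le t\le T}D\big(\rho^\eta(t),\rho^\varepsilon(t)\big)\le C\Big(D(\bar\rho,\bar\rho)+\iint\mu\,\phi\Big)\le4C\,\mathcal E(\delta).$$
For the last inequality, substitute $y=x+\delta z$ and use $\omega(2x+\delta z)\,\omega(z)\le4e^{-|x|-|z|/2}$. Now (11) and (13) yield
$$\sup_{0\le t\le T}\int_{-R}^R\big(|\rho^\eta-\rho^\varepsilon|+|K_\eta\rho^\eta-\rho^\varepsilon|\big)\,dx\le C'\,\mathcal E(\sqrt\eta). \tag{15}$$

So $(\rho^\eta)$ is Cauchy in $C([0,T];L^1_{\rm loc})$ as $\eta\to0$. Its limit $u\in X^2$ takes values in $Q$ and satisfies $u(0)=\bar\rho$. Letting $\varepsilon\to0$ in (15) gives (2).

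**Step 3: the limit is the unique entropy solution.** By (15) with $\varepsilon=0$, every entropy solution equals $u$. It remains to check that $u$ is one.

On $[0,M_i]$, every convex $\alpha\in C^2$ has the form
$$\alpha(v)=\text{const}+\int|v-k|\,a(k)\,dk$$
with $a\ge0$ bounded and compactly supported. Indeed, take $a=\alpha''/2$ on $[0,M_i]$, and add mass to the left or right of this interval to adjust the slope. Integrating (7) against $a(k)\,dk$ gives, for $w^\eta=K_\eta\rho_i^\eta$,
$$\alpha(w^\eta)_t+\beta(w^\eta)_x\le\alpha'(w^\eta)\,K_\eta s_i^\eta+\eta\,\partial_x^2N^\eta,$$
where $N^\eta$ is bounded uniformly in $\eta$.

By Step 2, $w^\eta\to u_i$ and $s_i^\eta\to S_i(u,u,x)$, boundedly and in $L^1_{\rm loc}$. Since $K_\eta$ is an approximate identity, $K_\eta s_i^\eta$ has the same limit as $s_i^\eta$. Letting $\eta\to0$ gives
$$\alpha(u_i)_t+\beta(u_i)_x\le\alpha'(u_i)\,S_i(u,u,x).$$
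Thus $u$ is an entropy solution, and Theorem 1 is proved. ∎
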